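\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ess}{\mathrm{e}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cp}{\operatorname{cp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

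\begin{document}

\title[The full spectrum of L\'evy-OU semigroups]{The full spectrum of L\'evy-Ornstein-Uhlenbeck semigroups on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Carnot groups; L\'evy processes on Lie groups; Ornstein-Uhlenbeck semigroups; essential spectrum; isospectrality; compactness}
\subjclass[2020]{35P05; 22E25; 47D07; 60G51}

\begin{abstract}
We determine the spectrum of every ergodic Ornstein-Uhlenbeck (OU) operator on a Carnot group of arbitrary step whose driving L\'evy process contains the horizontal Brownian motion. In $L^p$ of the invariant distribution, $1<p<\infty$, the spectrum is the union of $-\N_0$ and the half-plane $\Re z\le-\alpha/p$, where $\alpha\in[0,\infty]$ is an explicit tail index of that distribution. We obtain necessary and sufficient conditions for isospectrality with the diffusion, for a spectral gap, and for compactness. For vertical perturbations on step $2$ groups, Gordina and Sarkar proved isospectrality when the L\'evy measure has all exponential moments. We show that one exponential moment suffices, and that no weaker moment condition guarantees even a spectral gap. In step at least $5$ the result is new already for the diffusion.
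\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum of an ergodic Markov generator, taken in $L^p$ of the invariant distribution, governs the speed at which equilibrium is reached. For diffusion Ornstein-Uhlenbeck (OU) operators on Euclidean spaces, Metafune, Pallara and Priola \cite{MPP} showed that this spectrum is discrete for $1<p<\infty$ and depends only on the drift. Our goal is to find out exactly how much of this rigidity survives for the L\'evy-OU operators
\begin{equation}\label{eq:intro_L}
\LL=\Delta_{\mathcal H}+A+\DD
\end{equation}
on a Carnot group $G$. Here $\Delta_{\mathcal H}$ is the sub-Laplacian, $A$ generates a L\'evy process on $G$, and $\DD$ generates the contracting dilations.

For $A=0$, Lust-Piquard \cite{LP} proved that the semigroup is compact, and that $\sigma(\LL)=-\N_0$ if $G$ has step at most $4$. Her argument uses the density of polynomials, which she showed to fail in every higher step, and there she identified the spectrum only on the closed span of the polynomials. Gordina and Sarkar \cite[Section~6]{GS} treated groups of step $2$ and operators $A$ acting in the vertical directions. They proved that $\LL$ has spectrum $-\N_0$, with the same multiplicities as the diffusion, provided that the L\'evy measure has all exponential moments. Under the logarithmic moment condition needed for ergodicity, they showed that $-\N_0$ is contained in the point spectrum. On $\R^n$, with a general drift matrix, Sarkar \cite{Sar} found the point spectrum and the multiplicities when the Gaussian part is non-degenerate and all polynomial moments are finite. He also gave a sufficient condition for compactness, and proved that finiteness of all moments is necessary for it. To our knowledge, the full spectrum has not been determined before in any non-compact case with $1<p<\infty$.

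We remove the restrictions on the step, on the direction of the jumps, and on their moments. Suppose only that \eqref{eq:intro_L} has an invariant distribution $\mu$. Let $B$ be the unit ball and $\delta_c$ the dilations of $G$, and put
\[
\rr(t)=\limsup_{|x|\to\infty}\frac{\mu(\delta_{e^t}(xB))}{\mu(xB)},\qquad
\alpha=\liminf_{t\to\infty}\frac{-\log\rr(t)}{t}.
\]
Our main result, Theorem~\ref{thm:main}, states that for all $1<p<\infty$
\begin{equation}\label{eq:intro_spec}
\sigma(\LL;L^p(\mu))=-\N_0\cup\{z\in\C:\Re z\le-\alpha/p\},
\end{equation}
and that the eigenvalues outside the half-plane have the multiplicities of the diffusion. Thus isospectrality holds exactly when $\alpha=\infty$, and there is a spectral gap exactly when $\alpha>0$. Moreover, the semigroup is compact at all positive times exactly when $\rr$ vanishes identically. For $A=0$ one has $\alpha=\infty$, which extends the theorem of \cite{LP} to every step.

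In Theorem~\ref{thm:vertical} we return to the vertical perturbations of \cite{GS}, now in any step. Their point spectrum is always $-\N_0$, but the rest of the spectrum depends on the jumps. In step $2$, one finite exponential moment of the L\'evy measure gives $\alpha=\infty$, and $s$-stable jumps give $\alpha=2s$. On the other hand, every subexponential moment condition is satisfied by some L\'evy measure with $\alpha=0$. In particular, $\LL$ can have the same eigenvalues and multiplicities as the diffusion while its spectrum fills the closed left half-plane.

We now describe the method, which uses neither harmonic analysis nor density of polynomials. Since $p>1$, an event of small probability contributes little to the operator norm of the semigroup. Therefore, modulo compact operators, the resolvent may be replaced by that of a motion which only moves towards the identity. This operator is triangular, and an index argument produces the half-plane. Its boundary is located by a separate estimate of the essential norm, and Taylor's formula shows that only polynomials contribute to the spectrum beyond it.

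Several ingredients have predecessors. Tail norms of positive operators were studied by Gong and Wu \cite{GW}. Conjugation by unimodular multipliers is the usual source of spectral symmetry for weighted shifts and evolution semigroups \cite{CL}. To pass from the resolvent to the semigroup we adapt the short proofs \cite{Weis,Vogt} of Weis's stability theorem. The idea of differentiating an eigenfunction until it vanishes comes from \cite{MPP} and is also used in \cite{GS,Sar}. A spectrum of the shape \eqref{eq:intro_spec} is familiar for the classical Fokker-Planck operator with polynomial weights \cite{GaW}, and $\alpha$ is a local version of a Matuszewska index \cite{BGT}.

The paper has the following plan. Sections~\ref{sec:notation} and~\ref{sec:prelim} fix the notation and define the semigroups. Section~\ref{sec:spectrum} contains the main theorem and its proof, and Section~\ref{sec:vertical} treats vertical perturbations. Appendix~\ref{sec:appendix} proves the positivity of the transition densities.

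\section{Notation}\label{sec:notation}

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $\N_0=\{0,1,2,\dots\}$. Functions are complex valued, $\|\cdot\|_p$ is the norm of $L^p(\mu)$, and operator norms and spectra refer to this space. The letters $c,C$ denote positive constants that may change from line to line, and $\mathbf P,\mathbf E$ denote probability and expectation.

For a bounded operator $T$, let $\|T\|_\ess$ be its distance to the compact operators. This seminorm is submultiplicative, and $r_\ess(T)=\lim_n\|T^n\|_\ess^{1/n}$ is the essential spectral radius. If $|\zeta|>r_\ess(T)$, then $\zeta-T$ is Fredholm of index $0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups}
Let $G$ be a Carnot group of step $r\ge1$ with identity $e$ and Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_r$. We identify $G$ with $\mathfrak g$ through the exponential map and fix a Euclidean norm $\|\cdot\|$ on it. A basis $X_1,\dots,X_n$ of $V_1$, viewed as left-invariant vector fields, defines $\Delta_{\mathcal H}=\sum_iX_i^2$. The dilation $\delta_c$ multiplies $V_j$ by $c^j$. We write
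\[
\tau_t=\delta_{e^{-t}},\qquad \DD f=\frac{d}{dt}\Big|_{t=0}f\circ\tau_t,
\]
and $\tau_t\nu$ is the image of a measure $\nu$ under $\tau_t$.

Let $|x|$ be the Carnot-Carath\'eodory distance from $e$ to $x$, so that $|xy|\le|x|+|y|$, $|x^{-1}|=|x|$ and $|\delta_cx|=c|x|$. Put $B_R=\{|x|<R\}$ and $B=B_1$, and normalize the Haar measure $dx$ so that $B$ has measure $1$. On bounded sets $c\|x\|\le|x|\le C\|x\|^{1/r}$. Since $y^{-1}ay=\Ad_{y^{-1}}a$ is linear in $a$, scaling to $R=1$ gives
\begin{equation}\label{eq:conj}
|y^{-1}ay|\le C\eta^{1/r}R\qquad\text{if } |y|\le R,\ |a|\le\eta R,\ 0<\eta\le1 .
\end{equation}

Let $\mathcal P_k$ be the space of polynomials with $f\circ\delta_c=c^kf$, and $\mathcal B_k=\mathcal P_0+\dots+\mathcal P_k$, with $\mathcal B_{-1}=\{0\}$. Degrees of polynomials are understood in this graded sense. We use two facts from \cite[Chapter~1]{FS}. First, if $f\in\mathcal B_k$, then $f(xy)$ is a polynomial of joint degree at most $k$. Second, a Euclidean derivative of order $k$ is a combination, with polynomial coefficients, of products of at least $k$ right-invariant vector fields from $V_1$.

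\subsection{L\'evy-OU semigroups on $G$}\label{sec:def}
By a \emph{L\'evy generator} we mean the generator of a L\'evy process on $G$. These left-invariant operators are described by Hunt's theorem \cite[Theorem~1.1]{Liao}. To add the drift $\DD$ to a L\'evy generator $\mathcal A$, we use the space-time group $\widetilde G=G\times\R$, as in \cite{HS}, with the product
\[
(x,s)(y,t)=(\tau_t(x)y,\,s+t).
\]
The left-invariant vector field generating $t\mapsto(e,t)$ is $\DD+\partial_s$. By Hunt's theorem $\mathcal A+\DD+\partial_s$ generates a L\'evy process on $\widetilde G$, which has the form $(Y_t,t)$. Let $\mu_t$ be the law of $Y_t$. Then $\mu_{s+t}=\tau_t\mu_s*\mu_t$, and
\begin{equation}\label{eq:mehler}
\PP_tf(x)=\int_Gf(\tau_t(x)y)\,\mu_t(dy)
\end{equation}
is the \emph{L\'evy-OU semigroup} associated with $\mathcal A+\DD$.

We call $\PP$ \emph{ergodic} if it has an invariant probability measure $\mu$, that is, $\mu=\tau_t\mu*\mu_t$ for all $t$. Since $\tau_t\mu$ concentrates at $e$, we then have $\mu_t\to\mu$ weakly as $t\to\infty$. In particular $\mu$ is unique. The semigroup is a strongly continuous contraction semigroup on $L^p(\mu)$, and $\LL$ denotes its generator there. Apart from ergodicity, we need only the following condition.
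\begin{equation}\tag{H}\label{H}
\text{For every $t>0$, the measure $\mu_t$ is equivalent to the Haar measure.}
\end{equation}

\begin{proposition}\label{prop:H}
If $\mathcal A=\Delta_{\mathcal H}+A$ for some L\'evy generator $A$, then \eqref{H} holds.
\end{proposition}

The proof is in Appendix~\ref{sec:appendix}. From now on $\PP$ is ergodic and satisfies \eqref{H}. The convolution of two a.e.\ positive densities is everywhere positive, and it is lower semicontinuous, being an increasing limit of convolutions of bounded integrable functions. Hence $\mu_t=\tau_{t/2}\mu_{t/2}*\mu_{t/2}$ has a positive lower semicontinuous density $m_t$. By Fatou's lemma, so does $\mu=\tau_1\mu*\mu_1$. All these densities are therefore bounded away from $0$ on compact sets.

\subsection{The tail index}
\begin{definition}
For $t>0$ let
\[
\rr(t)=\limsup_{|x|\to\infty}\frac{\mu(\delta_{e^t}(xB))}{\mu(xB)}.
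\]
The \emph{tail index} of $\mu$ is $\alpha=\liminf_{t\to\infty}\big(-t^{-1}\log\rr(t)\big)$, where $\log0=-\infty$.
\end{definition}

Lemma~\ref{lem:test} below shows that $\rr(t)$ is finite, and bounded for large $t$. Hence $\alpha\in[0,\infty]$.

\begin{lemma}\label{lem:moments}
For every $t>0$,
\begin{equation}\label{eq:radial}
\limsup_{R\to\infty}\frac{\mu(|x|>2e^tR)}{\mu(|x|>R)}\le\rr(t).
\end{equation}
Consequently, $\int|x|^q\,d\mu<\infty$ for $0<q<\alpha$.
\end{lemma}

\begin{proof}
By Fubini's theorem, every probability measure $\nu$ satisfies
\[
\nu(|y|>R+2)\le\int_{|x|>R+1}\nu(xB)\,dx\le\nu(|y|>R).
\]
Apply the first inequality to $\tau_t\mu$ and the second to $\mu$. Since $\tau_t\mu(xB)=\mu(\delta_{e^t}(xB))$, we get \eqref{eq:radial}. If $q<q'<\alpha$, then $\rr(t)<(2e^t)^{-q'}$ for some large $t$, and iterating \eqref{eq:radial} gives $\mu(|x|>R)=O(R^{-q'})$.
\end{proof}

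\section{Spectrum of L\'evy-OU semigroups on $G$}\label{sec:spectrum}

For a polynomial $f$, let $\Lambda f(x)=\int f(xy)\mu(dy)$ whenever the integral converges. The next theorem is our main result. When $\alpha=\infty$, the half-plane in it is empty and the disc is $\{0\}$.

\begin{theorem}\label{thm:main}
Let $G$ be any Carnot group and let $\PP$ be an ergodic L\'evy-OU semigroup satisfying \eqref{H}, for instance any ergodic one of the form \eqref{eq:intro_L}. For all $1<p<\infty$ and $t>0$ the following holds in $L^p(\mu)$.
\begin{enumerate}
\item We have $r_\ess(\PP_t)=e^{-\alpha t/p}$ and
\begin{align*}
\sigma(\LL)&=-\N_0\cup\{z\in\C:\Re z\le-\alpha/p\},\\
\sigma(\PP_t)&=e^{-t\N_0}\cup\{\zeta\in\C:|\zeta|\le e^{-\alpha t/p}\}.
\end{align*}
\item If $k\in\N_0$ and $k<\alpha/p$, then $-k$ is an eigenvalue of $\LL$ with algebraic and geometric multiplicity $\dim\mathcal P_k$. Its eigenspace is $\{f\in\mathcal B_k:\Lambda f\in\mathcal P_k\}$.
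\item If $\PP_t$ is compact, then $\rr(t)=0$. If $\rr(t)=0$, then $\PP_{t+s}$ is compact for all $s>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The spectrum of $\LL$ equals $-\N_0$ if and only if $\alpha=\infty$. The operators $\PP_t$, $t>0$, are all compact if and only if $\rr\equiv0$. The exact rate of convergence to equilibrium is
\[
\lim_{t\to\infty}\frac1t\log\sup_{\|f\|_p\le1}\Big\|\PP_tf-\int f\,d\mu\Big\|_p=-\min\{1,\alpha/p\}.
\]
\end{corollary}

\begin{remark}
The theorem also applies to $\LL=-(-\Delta)^{s/2}-\langle x,\nabla\rangle$ on $\R^n$, $0<s<2$. Here $\mu_t$ and $\mu$ are isotropic stable laws, whose densities are positive and asymptotic to multiples of $|x|^{-n-s}$ \cite{BG}. So $\rr(t)=e^{-st}$, and $\sigma(\LL)=-\N_0\cup\{\Re z\le-s/p\}$. Exponential convergence for this operator was studied in \cite{GI}. The discrete spectrum found in \cite{CFG} refers to a different Hilbert space.
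\end{remark}

Under an additional assumption we can also find the eigenvalues inside the half-plane. Write $\mathcal B_k^p=\mathcal B_k\cap L^p(\mu)$.

\begin{theorem}\label{thm:point}
In the setting of Theorem~\ref{thm:main}, suppose that $x\mapsto\|\Ad_{x^{-1}}\|$ has finite moments of all orders under $\mu$. Then every generalized eigenfunction of $\LL$ is a polynomial, and all eigenvalues lie in $-\N_0$. For $k\in\N_0$, the algebraic and geometric multiplicities of $-k$ both equal $\dim\mathcal B_k^p-\dim\mathcal B_{k-1}^p$.
\end{theorem}

The assumption holds on $\R^n$ and for all vertical perturbations. We do not know whether it can be dropped, but it plays no role in Theorem~\ref{thm:main}. The proofs occupy the rest of this section.

\subsection{Truncation of the noise}
For $t>0$ and a bounded Borel function $\phi$ on $G\times G$, define
\[
\PP_t^\phi f(x)=\int_G\phi(x,y)f(\tau_t(x)y)\,\mu_t(dy).
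\]
We write $\PP_t^{\le R}$ and $\PP_t^{>R}$ when $\phi$ is the indicator of $|y|\le R$ and of $|y|>R$, respectively.

\begin{lemma}\label{lem:holder}
We have $\|\PP_t^\phi\|\le\sup_x\big(\int|\phi(x,y)|^{p'}\mu_t(dy)\big)^{1/p'}$. If $\int|\phi(x,y)|\,\mu_t(dy)\to0$ as $|x|\to\infty$, then $\PP_t^\phi$ is compact.
\end{lemma}

\begin{proof}
H\"older's inequality gives $|\PP_t^\phi f|^p\le\big(\int|\phi|^{p'}d\mu_t\big)^{p-1}\PP_t|f|^p$, and integration against $\mu$ proves the bound. For the second claim, multiply $\phi$ by the indicator of $\{|x|\le M,\ |y|\le M,\ m_t(y)\le M\}$. By the bound, the resulting operators converge to $\PP_t^\phi$ in norm as $M\to\infty$. Each of them has a bounded, compactly supported kernel with respect to $dx$, and hence a bounded kernel with respect to $\mu$. Such an operator sends weakly null sequences to norm null sequences, by dominated convergence, and so it is compact.
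\end{proof}

For a bounded operator $T$, put
\[
\|T\|_\tail=\lim_{M\to\infty}\|\one_{\{|x|>M\}}T\|.
\]
This seminorm is monotone on positive operators and vanishes on compact ones, so $\|T\|_\tail\le\|T\|_\ess$. By Lemma~\ref{lem:holder}, $\one_{\{|x|\le M\}}\PP_t^\phi$ is compact. Therefore
\begin{equation}\label{eq:tail=ess}
\|\PP_t^\phi T\|_\tail=\|\PP_t^\phi T\|_\ess\qquad\text{for every bounded }T.
\end{equation}

\begin{lemma}\label{lem:smooth}
For $t,\epsilon>0$ there is $\chi\in C_c^\infty(G)$, $0\le\chi\le m_t$, such that the operator $Sf(x)=\int f(\tau_t(x)y)\chi(y)\,dy$ satisfies $\|\PP_t-S\|\le\epsilon$. For every $K>0$ and every left-invariant differential operator $D$, including $D=I$, there is $C$ such that
\begin{equation}\label{eq:harnack}
|(DSf)(xb)|\le C\,\PP_t|f|(x),\qquad x\in G,\ |b|\le K.
\end{equation}
\end{lemma}

\begin{proof}
Since $m_t$ is lower semicontinuous, we can choose $\chi$ with $\int\chi$ as close to $1$ as we wish. Then Lemma~\ref{lem:holder} gives the norm bound. Next,
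\[
Sf(xb)=\int f(\tau_t(x)y)\,\chi(\tau_t(b)^{-1}y)\,dy .
\]
For $|b|\le K$, each derivative in $b$ of the last factor is bounded and supported in a fixed compact set. It is therefore at most $Cm_t(y)$ in absolute value.
\end{proof}

With $P=\PP_1$, $S$ as above for $t=1$, and $E=P-S$, we will twice use the telescoping identity
\begin{equation}\label{eq:telescope}
P^n=E^n+\sum_{j=0}^{n-1}P^{n-1-j}SE^j.
\end{equation}

\subsection{Essential spectral radius}
The next two lemmas compare operator norms with $\rr$, from below and from above.

\begin{lemma}\label{lem:test}
Let $f_x=\mu(xB)^{-1/p}\one_{xB}$ and $c_t=\inf_{b\in B}\mu_t(bB)$. Then $c_t>0$ for $t>0$, $\liminf_{t\to\infty}c_t>0$, and
\[
c_t\,\rr(t)^{1/p}\le\limsup_{|x|\to\infty}\|\PP_tf_x\|_p\le\|\PP_t\|_\ess.
\]
\end{lemma}

\begin{proof}
There are finitely many open balls of radius $1/2$ such that every $bB$, $b\in B$, contains one of them. The claims on $c_t$ follow, since $\mu_t\to\mu$ and all these measures have full support. If $\tau_t(w)=xb$ with $b\in B$, then $\PP_t\one_{xB}(w)=\mu_t(b^{-1}B)\ge c_t$. Thus $\PP_t\one_{xB}\ge c_t$ on $\delta_{e^t}(xB)$, which gives the first inequality. The second holds because the unit vectors $f_x$ tend weakly to $0$ as $|x|\to\infty$.
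\end{proof}

\begin{lemma}\label{lem:average}
Let $s,t>0$ and let $T$ be a positive kernel operator. Suppose that $Tf(x)\le C_0\PP_sf(v)$ for all Borel $f\ge0$, all $x\in G$ and all $v\in\tau_t(x)B_2$. Then $\|T\|_\tail\le C_0\rr(t)^{1/p}$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $H(u)=\mu(uB)^{-1}\int_{uB}(\PP_sf)^p\,d\mu$. For $u\in\tau_t(x)B$ we have $uB\subset\tau_t(x)B_2$, and so $Tf(x)^p\le C_0^pH(u)$. Averaging over these $u$ with respect to the Haar measure and using Fubini's theorem, we get
\[
\int_{|x|>M}(Tf)^p\,d\mu\le C_0^p\int_{|u|>e^{-t}M-1}H(u)\,\mu(\delta_{e^t}(uB))\,du.
\]
Given $\epsilon>0$, for large $M$ independent of $f$ the last integral is at most
\[
(\rr(t)+\epsilon)\int_GH(u)\mu(uB)\,du=(\rr(t)+\epsilon)\|\PP_sf\|_p^p\le(\rr(t)+\epsilon)\|f\|_p^p.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ess}
For all $t>0$, $r_\ess(\PP_t)=e^{-\alpha t/p}$.
\end{proposition}

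\begin{proof}
By submultiplicativity, $\theta=\lim_{t\to\infty}(-t^{-1}\log\|\PP_t\|_\ess)$ exists in $[0,\infty]$, and $r_\ess(\PP_t)=e^{-\theta t}$. Lemma~\ref{lem:test} gives $\theta\le\alpha/p$. Suppose that $\theta<\alpha/p$, and fix $a$ with $p\theta<a<\alpha$. Then $\rr(k)\le e^{-ak}$ for large $k$. By Lemma~\ref{lem:moments} and the identity $\mu=\tau_1\mu*\mu_1$, we also have $\mu_1(|y|>R)\le CR^{-a}$. Let $P=\PP_1$, and choose $S$ as in Lemma~\ref{lem:smooth} with $\|P-S\|\le e^{-\theta-1}$. We will show that
\begin{equation}\label{eq:goal}
\|P^nS\|_\ess\le Ce^{-\theta'n},\quad n\ge0,\qquad\text{for some }\theta'\in(\theta,\theta+1).
\end{equation}
By \eqref{eq:telescope} this implies $\|P^n\|_\ess\le Ce^{-\theta'n}$, which contradicts the definition of $\theta$.

\textbf{Step 1: large noise.} For each $\epsilon>0$ we have $\|P^k\|_\ess\le C_\epsilon e^{-(\theta-\epsilon)k}$ for all $k\ge0$. The measure $\mu_k$ is the law of $\tau_{k-1}(\xi_{k-1})\cdots\tau_1(\xi_1)\xi_0$, where the $\xi_j$ are independent with law $\mu_1$. If $|\xi_j|\le R_j:=Re^{j/2}/3$ for all $j$, then this product has norm at most $\sum_je^{-j}R_j<R$. Hence, as positive operators,
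\[
\PP_k^{>R}\le\sum_{j=0}^{k-1}P^{k-1-j}\,\PP_1^{>R_j}\,P^j.
\]
Lemma~\ref{lem:holder} gives $\|\PP_1^{>R_j}\|\le CR_j^{-a/p'}$. By \eqref{eq:tail=ess} and the monotonicity of $\|\cdot\|_\tail$,
\begin{equation}\label{eq:large}
\|\PP_k^{>R}\|_\ess\le C_\epsilon e^{-(\theta-\epsilon)k}R^{-a/p'}.
\end{equation}

\textbf{Step 2: moderate noise.} Let $k,m$ be large integers, $R=e^{m/(2r)}$ and $T=\PP_k^{\le R}\PP_m^{\le R}S$. For $f\ge0$,
\[
Tf(x)=\iint_{|y|,|y'|\le R}Sf\big(\tau_m(\tau_k(x)y)\,y'\big)\,\mu_k(dy)\mu_m(dy').
\]
If $v=\tau_k(x)b$ with $b\in B_2$, then
\[
\tau_m(\tau_k(x)y)\,y'=\tau_m(v)\,y'\,b',\qquad b'=(y')^{-1}\tau_m(b^{-1}y)\,y'.
\]
Here $|\tau_m(b^{-1}y)|\le3e^{-m}R$. So \eqref{eq:conj} gives $|b'|\le Ce^{-m/r}R=Ce^{-m/(2r)}$, which is at most $1$ for large $m$. By \eqref{eq:harnack}, $Tf(x)\le C\,\PP_{m+1}f(v)$ with $C$ independent of $k$ and $m$. Lemma~\ref{lem:average} and \eqref{eq:tail=ess} now yield
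\begin{equation}\label{eq:moderate}
\|T\|_\ess\le Ce^{-ak/p}.
\end{equation}

\textbf{Step 3: conclusion.} For $n=k+m$ we have
\[
P^nS=T+\PP_k^{\le R}\PP_m^{>R}S+\PP_k^{>R}\PP_mS,
\]
and $\|\PP_k^{\le R}\|_\ess\le\|\PP_k\|_\ess$ by \eqref{eq:tail=ess}. Thus \eqref{eq:large} and \eqref{eq:moderate} give
\[
\|P^nS\|_\ess\le Ce^{-ak/p}+C_\epsilon e^{-(\theta-\epsilon)n}e^{-am/(2rp')}.
\]
Take $m=\lceil\eta n\rceil$, where $\eta\in(0,1)$ satisfies $a(1-\eta)/p>\theta$, and then take $\epsilon<a\eta/(2rp')$. Both terms decay at a rate strictly larger than $\theta$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{A half-plane in the spectrum}

\begin{proposition}\label{prop:half}
Let $z=-\gamma+\ii s$ with $\gamma>0$ and $s\in\R$. If $z\notin\sigma(\LL)$, then $\gamma\le\alpha/p$.
\end{proposition}

\begin{proof}
Let $\mathcal R_\lambda=\int_0^\infty e^{-\lambda t}\PP_t\,dt$ for $\Re\lambda>0$, and put $\varrho=1+\gamma$. By assumption,
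\[
I-\varrho\mathcal R_{1+\ii s}=(z-\LL)\mathcal R_{1+\ii s}
\]
is invertible. We will use the following observation. If $K_t$, $t>0$, is a uniformly bounded and strongly measurable family of compact operators, then $\int_0^\infty e^{-t}K_t\,dt$ is compact. Indeed, by dominated convergence it sends weakly null sequences to norm null sequences.

\textbf{Step 1: removing the imaginary part.} Let $U$ be multiplication by $(1+|x|)^{\ii s}$. Then $U^{-1}\PP_tU-e^{-\ii st}\PP_t=\PP_t^\phi$ with
\[
\phi(x,y)=\Big(\frac{1+|\tau_t(x)y|}{1+|x|}\Big)^{\ii s}-e^{-\ii st}.
\]
For fixed $y$ this tends to $0$ as $|x|\to\infty$, so $\PP_t^\phi$ is compact by Lemma~\ref{lem:holder}. Hence $U^{-1}\mathcal R_1U-\mathcal R_{1+\ii s}$ is compact, and $I-\varrho\mathcal R_1$ is Fredholm of index $0$.

\textbf{Step 2: a triangular operator.} Let $\phi_t(x,y)$ be the indicator of $|\tau_t(x)y|\le|x|-1$, and define
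\[
V=\int_0^\infty e^{-t}\,\PP_t^{\phi_t}\,dt.
\]
For fixed $t>0$ and $y$, we have $\phi_t(x,y)=1$ when $|x|$ is large. Lemma~\ref{lem:holder} therefore shows that $\mathcal R_1-V$ is compact, and so $I-\varrho V$ is Fredholm of index $0$.

For every $f$, the function $Vf$ vanishes on $B$. If $f$ vanishes on $B_R$, then $Vf$ vanishes on $B_{R+1}$. Thus $V^nf=0$ on $B_n$. It follows that $I-\varrho V$ is injective, hence invertible. If $g=(I-\varrho V)^{-1}f$, then $g=\sum_{j<n}\varrho^jV^jf+\varrho^nV^ng$ for all $n$, so that $g=\sum_{j\ge0}\varrho^jV^jf$ almost everywhere. For $f\ge0$ all the terms are nonnegative. We conclude that
\[
\|\mathcal R_1^n\|_\ess\le\|V^n\|\le\varrho^{-n}\|(I-\varrho V)^{-1}\|.
\]

\textbf{Step 3: back to the semigroup.} For $T\ge1$ let $\mathcal M_T=\int_T^{T+1}\PP_t\,dt$. As positive operators,
\[
\mathcal R_1^{k+1}=\int_0^\infty\frac{t^ke^{-t}}{k!}\PP_t\,dt\ge\frac{T^ke^{-T-1}}{k!}\mathcal M_T.
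\]
Taking $k=\lfloor\varrho T\rfloor$ and using Stirling's formula, we obtain
\begin{equation}\label{eq:MT}
\|\mathcal M_T\|_\tail\le C\,k!\,e^T(\varrho T)^{-k}\le C\sqrt T\,e^{-\gamma T}.
\end{equation}
With $f_x$ as in Lemma~\ref{lem:test}, put $F_x=\big(\int_0^2(\PP_uf_x)^p\,du\big)^{1/p}$. Then $\|F_x\|_p^p\le2$. For $t\in[T,T+1]$, Minkowski's integral inequality gives the pointwise bound
\[
\PP_tF_x\ge\Big(\int_0^2(\PP_{t+u}f_x)^p\,du\Big)^{1/p}\ge\Big(\int_{T+1}^{T+2}(\PP_uf_x)^p\,du\Big)^{1/p}.
\]
The same lower bound then holds for $\mathcal M_TF_x$, and therefore
\[
\int_{T+1}^{T+2}\|\one_{G\setminus B_M}\PP_uf_x\|_p^p\,du\le2\,\|\one_{G\setminus B_M}\mathcal M_T\|^p.
\]
For each $u$ in this range, $\|\PP_uf_x\|_p\ge\|\PP_{T+2}f_x\|_p$. Also $\|\one_{B_M}\PP_uf_x\|_p\to0$ as $|x|\to\infty$, because $\one_{B_M}\PP_u$ is compact. Let $|x|\to\infty$ and then $M\to\infty$. By Lemma~\ref{lem:test} and \eqref{eq:MT},
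\[
c_{T+2}^p\,\rr(T+2)\le2\|\mathcal M_T\|_\tail^p\le CT^{p/2}e^{-p\gamma T}.
\]
Hence $\alpha\ge p\gamma$.
\end{proof}

\subsection{Polynomial eigenfunctions}

\begin{lemma}\label{lem:poly}
For each $k\in\N_0$, the space $\mathcal B_k^p$ is invariant under $\PP$, and $\LL$ is diagonalizable on it. Its eigenvalues there lie in $\{0,-1,\dots,-k\}$, and $-j$ has multiplicity $\dim\mathcal B_j^p-\dim\mathcal B_{j-1}^p$. If $\mathcal B_k^p=\mathcal B_k$, the eigenspace of $-k$ in $\mathcal B_k$ is $\{f\in\mathcal B_k:\Lambda f\in\mathcal P_k\}$.
\end{lemma}

\begin{proof}
For $f\in\mathcal B_k^p$ write $f(xy)=\sum_ia_i(x)b_i(y)$, where the $a_i$ are the distinct monomials of degree at most $k$. If $a_i$ has degree $k$, then $b_i$ is constant, and these terms add up to the component of $f(x)$ in $\mathcal P_k$. The function $y\mapsto f(xy)$ is $\mu_t$-integrable for almost every $x$. Since the $a_i$ are linearly independent on every set of full measure, each $b_i$ is $\mu_t$-integrable. Thus $\PP_tf$ is a polynomial, and $\PP_tf-e^{-kt}f\in\mathcal B_{k-1}^p$.

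The invariant space $\mathcal B_k^p$ is finite dimensional, so it lies in the domain of $\LL$, and $(\LL+j)\mathcal B_j^p\subset\mathcal B_{j-1}^p$ for all $j$. This proves the claims on diagonalizability and multiplicities.

If $\mathcal B_k^p=\mathcal B_k$, the same expansion shows that $\Lambda$ preserves the top component of each polynomial in $\mathcal B_k$, so it is bijective on $\mathcal B_k$. Invariance of $\mu$ gives $\Lambda\PP_tf=(\Lambda f)\circ\tau_t$, which is the intertwining used in \cite{LP,GS,Sar}. The last claim follows.
\end{proof}

\begin{proposition}\label{prop:quotient}
Let $0<q<\alpha/p$ and $k=\lfloor q\rfloor$. Then $\mathcal B_k\subset L^p(\mu)$, and the operator induced by $\PP_t$ on $L^p(\mu)/\mathcal B_k$ has spectral radius at most $e^{-qt}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments}, $|x|^q\in L^p(\mu)$, and so $\mathcal B_k\subset L^p(\mu)$. Let $|\zeta|>e^{-qt}$. By Proposition~\ref{prop:ess}, $\zeta-\PP_t$ is Fredholm of index $0$ on $L^p(\mu)$, and hence also on the quotient by the finite dimensional invariant space $\mathcal B_k$. If it is not invertible there, then some nonzero $h\in L^{p'}(\mu)$ annihilates $\mathcal B_k$ and satisfies
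\[
\int h\,\PP_tf\,d\mu=\zeta\int hf\,d\mu\qquad\text{for all }f\in L^p(\mu).
\]
Fix $f\in C_c^\infty(G)$ and set $\Phi_u(x)=\int f(xy)\mu_u(dy)$, so that $\PP_uf=\Phi_u\circ\tau_u$. Right-invariant differential operators commute with this integral. Therefore $\Phi_u$ is bounded on $G$, and each of its Euclidean derivatives is bounded on $B$, uniformly in $u$.

Let $\Pi_u\in\mathcal B_k$ be the sum of the terms of graded degree at most $k$ in the Taylor series of $\Phi_u$ at $e$. By Taylor's formula, $|\Phi_u-\Pi_u|\le C|x|^{k+1}$ on $B$. Outside $B$ we have $|\Phi_u-\Pi_u|\le C|x|^k$. Thus $|\Phi_u-\Pi_u|\le C|x|^q$ everywhere, with $C$ independent of $u$. Taking $u=nt$, we find
\[
|\zeta|^n\Big|\int hf\,d\mu\Big|=\Big|\int h\cdot(\Phi_u-\Pi_u)\circ\tau_u\,d\mu\Big|\le Ce^{-qnt}\int|h|\,|x|^q\,d\mu.
\]
Letting $n\to\infty$ gives $\int hf\,d\mu=0$. Hence $h=0$, a contradiction.
\end{proof}

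\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula for $r_\ess(\PP_t)$ is Proposition~\ref{prop:ess}. By Proposition~\ref{prop:half} and closedness of the spectrum, $\sigma(\LL)$ contains $\{\Re z\le-\alpha/p\}$. By Lemmas~\ref{lem:moments} and~\ref{lem:poly}, it contains every $-k$ with $k\in\N_0$, $k<\alpha/p$. So $\sigma(\LL)$ contains the set in (1). The same is true of $\sigma(\PP_t)$, which is closed and contains $e^{t\sigma(\LL)}$.

Conversely, let $|\zeta|>e^{-\alpha t/p}$. If $\alpha=0$, then $\zeta\notin\sigma(\PP_t)$ by contractivity. Otherwise choose $q\in(0,\alpha/p)$ with $|\zeta|>e^{-qt}$. By Proposition~\ref{prop:quotient}, $\zeta\in\sigma(\PP_t)$ only if $\zeta$ is an eigenvalue of $\PP_t$ on $\mathcal B_{\lfloor q\rfloor}$, and all generalized eigenvectors for $\zeta$ lie in this space. With Lemma~\ref{lem:poly}, this proves the formula for $\sigma(\PP_t)$ and assertion (2). If $z\in\sigma(\LL)$ and $\Re z>-\alpha/p$, then $e^{tz}\in e^{-t\N_0}$ for all $t>0$, which forces $z\in-\N_0$. This completes the proof of (1).

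The first half of (3) follows from Lemma~\ref{lem:test}. For the second half, note that $\PP_{t+s}$ is a norm limit of operators $T=\PP_t^{\le R}S$, where $S$ approximates $\PP_s$ as in Lemma~\ref{lem:smooth}. Applying \eqref{eq:harnack} with $K=R+2$, we get $Tf(x)\le C\,\PP_sf(v)$ for $f\ge0$ and $v\in\tau_t(x)B_2$. If $\rr(t)=0$, then Lemma~\ref{lem:average} and \eqref{eq:tail=ess} show that $T$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first two statements are immediate. The limit in the third is the logarithm of the spectral radius of $\PP_1$ on functions of mean zero. By parts (1) and (2) of the theorem, this radius is $\max\{e^{-1},e^{-\alpha/p}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
A generalized eigenfunction $f$ lies in a finite dimensional invariant space on which $P=\PP_1$ is invertible. So for some $\gamma>0$ we can write $f=P^ng_n$ with $\|g_n\|_p\le Ce^{\gamma n}$. Fix an integer $k>\gamma$, and choose $S$ as in Lemma~\ref{lem:smooth} so that $E=P-S$ has norm at most $e^{-k}$.

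Let $D$ be a product of $k$ right-invariant vector fields from $V_1$. Since $\exp(Z)x=x\exp(\Ad_{x^{-1}}Z)$, the value of $D$ at $x$ is a combination of finitely many fixed left-invariant operators, with coefficients bounded by $C\|\Ad_{x^{-1}}\|^k$. By \eqref{eq:harnack}, H\"older's inequality and the moment assumption,
\[
\|DSg\|_{1}\le C\|g\|_p,\qquad g\in L^p(\mu).
\]
If $u$ is smooth and $u,Du\in L^1(\mu)$, then $DP^mu=e^{-km}P^mDu$ in the sense of distributions. This follows from \eqref{eq:mehler} and Fubini's theorem, because $L^1(\mu)$ embeds continuously in $L^1_{\rm loc}(G)$. Hence \eqref{eq:telescope} gives
\[
D(f-E^ng_n)=\sum_{j=0}^{n-1}e^{-k(n-1-j)}P^{n-1-j}DSE^jg_n.
\]
The right side has $L^1(\mu)$-norm at most $Cne^{(\gamma-k)n}$, and $E^ng_n\to0$ in $L^p(\mu)$. Thus $Df=0$ for every such $D$. All Euclidean derivatives of $f$ of order $k$ then vanish, so $f$ is a polynomial. Lemma~\ref{lem:poly} finishes the proof.
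\end{proof}

\section{Isospectrality of vertical perturbations}\label{sec:vertical}

In this section $r\ge2$. Let $A^\psi$ be the generator of a L\'evy process on the central layer $V_r$, with L\'evy-Khintchine exponent $\psi$ and L\'evy measure $\kappa$. The Gaussian part and the drift are arbitrary. We consider
\[
\LL_\psi=\Delta_{\mathcal H}+A^\psi+\DD,\qquad\text{assuming }\int_{|v|>1}\log|v|\,\kappa(dv)<\infty.
\]
For $r=2$ these are exactly the ergodic operators studied in \cite{GS}. On $V_r$ the norm $|v|$ is comparable to $\|v\|^{1/r}$. So in step $2$, the condition in (2) below asks for one exponential moment of $\|v\|$.

\begin{theorem}\label{thm:vertical}
Theorem~\ref{thm:main} applies to $\LL_\psi$. Moreover, the following holds for every $1<p<\infty$.
\begin{enumerate}
\item The point spectrum of $\LL_\psi$ is $-\N_0$, and all eigenvalues are semisimple with polynomial eigenfunctions. The multiplicity of $-k$ equals $\dim\mathcal P_k$ for all $k$ if and only if $\int_{|v|>1}|v|^q\kappa(dv)<\infty$ for all $q>0$.
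\item If $\int_{|v|>1}e^{a|v|^2}\kappa(dv)<\infty$ for some $a>0$, then the semigroup is compact for large times, $\alpha=\infty$, and $\sigma(\LL_\psi)=-\N_0$.
\item Let $w:[1,\infty)\to[1,\infty)$ satisfy $\liminf_{R\to\infty}R^{-2}\log w(R)=0$. Then there is $\psi$ with $\int_{|v|>1}w(|v|)\kappa(dv)<\infty$ for which $\alpha=0$, that is, $\sigma(\LL_\psi)=\{\Re z\le0\}$.
\item Let $\beta>0$. If $\int_{|v|>1}|v|^\beta\kappa(dv)=\infty$, then $\alpha\le\beta$. On the other hand, $\alpha\ge\beta$ if there are $C_0,R_0$ such that
\begin{equation}\label{eq:scaling}
\kappa(\delta_\lambda E)\le C_0\lambda^{-\beta}\kappa(E)\qquad\text{for all }\lambda\ge1\text{ and Borel }E\subset\{|v|>R_0\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}
The diffusion $\Delta_{\mathcal H}+\DD$ has spectrum $-\N_0$ on every Carnot group. If $\kappa\neq0$ is an $s$-stable L\'evy measure on $V_r$, with any angular part, then
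\[
\sigma(\LL_\psi)=-\N_0\cup\{z\in\C:\Re z\le-rs/p\}.
\]
\end{corollary}

\begin{proof}
The first claim is classical for $r=1$, and follows from (2) with $\psi=0$ for $r\ge2$. For the second, both conditions in (4) hold with $\beta=rs$.
\end{proof}

\begin{remark}
By (4), the measures $\kappa(dv)=\one_{\{\|v\|>1\}}\|v\|^{-\dim V_r-s}dv$, $s>0$, realize every value $\alpha=rs\in(0,\infty)$. The measures $\kappa(dv)=\exp(-\|v\|^\epsilon)dv$, $\epsilon>0$, satisfy \eqref{eq:scaling} for every $\beta$, so they give $\alpha=\infty$. Taking $w(R)=e^R$ in (3) gives $\alpha=0$ for a L\'evy measure with all polynomial moments. Thus $\alpha$ can be strictly smaller than the critical moment exponent.
\end{remark}

We first recall the invariant distribution. Since $V_r$ is central, the two noises act independently, and as in \cite[Section~6]{GS} we have
\[
\mu=\mathsf q*\rho.
\]
Here $\mathsf q$ is the kernel of $e^{\Delta_{\mathcal H}/2}$, and $\rho$ is the invariant law of the Euclidean OU process on $V_r$ with generator $A^\psi-r\langle v,\nabla\rangle$. By \cite[Theorem~17.5]{Sato}, $\rho$ exists and is infinitely divisible with L\'evy measure
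\begin{equation}\label{eq:N}
N(E)=\int_0^\infty\kappa(\delta_{e^s}E)\,ds.
\end{equation}
We use two further standard facts. The first is the Gaussian estimate \cite[Section~IV.4]{VSC}
\begin{equation}\label{eq:gauss}
ce^{-C|x|^2}\le\mathsf q(x)\le Ce^{-c|x|^2}.
\end{equation}
It implies that $(\mathsf q*\rho')(xB)\ge ce^{-C|x|^2}$ for any probability measure $\rho'$ on $V_r$, with constants depending on $\rho'$.

The second is \cite[Theorem~25.3 and Proposition~25.4]{Sato}. If $g(v)=(1\vee\|v\|)^q$ with $q>0$, or $g(v)=\exp(a\|v\|^b)$ with $a>0$ and $0<b\le1$, then an infinitely divisible law integrates $g$ if and only if its L\'evy measure integrates $g$ over $\{\|v\|>1\}$. Together with \eqref{eq:N} and \eqref{eq:gauss}, this gives
\begin{equation}\label{eq:mom}
\int|x|^q\,d\mu<\infty\iff\int_{|v|>1}|v|^q\,\kappa(dv)<\infty,\qquad q>0.
\end{equation}
Since $r\ge2$, it also shows that an infinitely divisible law on $V_r$ whose L\'evy measure has bounded support integrates $e^{K|v|^2}$ for every $K$.

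\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
The semigroup is ergodic, and \eqref{H} holds by Proposition~\ref{prop:H}.

\textbf{Proof of (1).} The polynomial map $x\mapsto\Ad_{x^{-1}}$ is unchanged by central translations. By \eqref{eq:gauss} it has all moments under $\mu$, so Theorem~\ref{thm:point} applies. The $k$-th power of a coordinate on $V_1$ belongs to $\mathcal B_k^p\setminus\mathcal B_{k-1}^p$, so each $-k$ is an eigenvalue. All the multiplicities equal $\dim\mathcal P_k$ exactly when every polynomial is in $L^p(\mu)$. Now use \eqref{eq:mom}.

\textbf{Proof of (2).} By \eqref{eq:N}, for every $a'<a$,
\[
\int_{|v|>1}e^{a'|v|^2}N(dv)\le\int_{|v|>1}e^{a'|v|^2}\log|v|\,\kappa(dv)<\infty.
\]
Hence $\rho$, and then $\mu$, integrates $e^{a''|x|^2}$ for some $a''>0$. For $|x|>1$ it follows that
\[
\frac{\mu(\delta_{e^t}(xB))}{\mu(xB)}\le C\exp\big(C|x|^2-a''e^{2t}(|x|-1)^2\big).
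\]
So $\rr(t)=0$ for large $t$, and Theorem~\ref{thm:main} applies.

\textbf{Proof of (3).} Fix $v_*\in V_r$ with $|v_*|=1$. We take a compound Poisson process whose L\'evy measure has mass $\omega_k=e^{-R_k^2/k}$ at $v_k=\delta_{R_k}v_*$, $k\ge1$. The radii $1<R_1<R_2<\cdots$ are chosen below. Then $\mu$ is the law of $X=WZ_1Z_2\cdots$, where the factors are independent, $W$ has density $\mathsf q$, and
\[
Z_k=\prod_i\tau_{s_{k,i}}(v_k),
\]
with $(s_{k,i})_i$ a Poisson process of rate $\omega_k$ on $(0,\infty)$.

By the facts recalled above, there is $a>0$, depending only on $\mathsf q$, such that
\[
C_k=\mathbf E\exp\big(a|WZ_1\cdots Z_{k-1}|^2\big)<\infty
\]
for every $k$. The number $C_k$ depends only on $R_1,\dots,R_{k-1}$. So the assumption on $w$ lets us choose $R_k$ inductively with
\[
\omega_kw(R_k)\le2^{-k},\qquad C_k\le e^{R_k^2/k},\qquad\omega_kR_k\le\tfrac12\omega_{k-1}R_{k-1}\quad(k\ge2).
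\]
Then $\kappa$ is finite and integrates both $w(|v|)$ and $|v|$.

All the jumps are positive multiples of $v_*$. If some $s_{k,i}$ is less than $\log2$, then $|Z_1Z_2\cdots|\ge R_k/2$. Therefore, for large $k$,
\begin{equation}\label{eq:lowtail}
\mu(|x|>R_k/4)\ge c\,\omega_k.
\end{equation}
For an upper bound, fix $\lambda\ge16$ and put $\eta=1/\log\lambda<1$. Since $|\cdot|^\eta$ is subadditive,
\[
\mathbf E|Z_kZ_{k+1}\cdots|^\eta\le\frac1\eta\sum_{j\ge k}\omega_jR_j^\eta\le\frac{R_k^{\eta-1}}\eta\sum_{j\ge k}\omega_jR_j\le\frac2\eta\,\omega_kR_k^\eta.
\]
For $k\ge2\lambda^2/a$, Markov's inequality now gives
\begin{equation}\label{eq:uptail}
\mu(|x|>2R_k/\lambda)\le C_ke^{-aR_k^2/\lambda^2}+\frac2\eta\lambda^\eta\omega_k\le(1+6\log\lambda)\,\omega_k.
\end{equation}
Take $\lambda=16e^t$, and use \eqref{eq:radial} along $R=2R_k/\lambda$. By \eqref{eq:lowtail} and \eqref{eq:uptail} we get $\rr(t)\ge c/(1+t)$. Hence $\alpha=0$.

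\textbf{Proof of (4).} The first claim follows from Lemma~\ref{lem:moments} and \eqref{eq:mom}. Now assume \eqref{eq:scaling}, where we may take $R_0\ge1$. By \eqref{eq:N}, the same inequality holds for $N$. For a finite measure $L$ on $V_r$, let
\[
\cp(L)=e^{-L(V_r)}\sum_{j\ge0}\frac{L^{*j}}{j!}
\]
be the compound Poisson law. Let $N'$ be the restriction of $N$ to $\{|v|>R_0\}$. Then $\mu=\nu*\cp(N')$, where $\nu$ is the convolution of $\mathsf q$ with an infinitely divisible law having bounded jumps. In particular, $\nu$ integrates $e^{a|x|^2}$ for some $a>0$, $\nu(xB)\ge ce^{-C|x|^2}$, and $\nu\le C\mu$.

Split $\tau_tN'=N_t'+N_t''$ into its restrictions to $\{|v|>R_0\}$ and $\{|v|\le R_0\}$. Then
\[
\tau_t\mu=\nu_t*\cp(N_t'),\qquad\nu_t=\tau_t\nu*\cp(N_t'').
\]
The measures $N_t''$ have uniformly bounded masses and supports. So, for each $K$, the integral $\int e^{K|x|^2}d\nu_t$ stays bounded as $t\to\infty$. Taking $K$ large, we obtain
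\begin{equation}\label{eq:nut}
\nu_t(xB)\le Ce^{-|x|^2}\nu(xB)
\end{equation}
for all $x$ and all large $t$, with $C$ independent of both.

Next, $N_t'\le C_0e^{-\beta t}N'$. Comparing the series term by term, we see that for large $t$ the measure $\cp(N_t')$ is at most the unit mass at $e$ plus $Ce^{-\beta t}\cp(N')$. For central $v$ we have $xBv^{-1}=xv^{-1}B$, so \eqref{eq:nut} gives $(\nu_t*\cp(N'))(xB)\le C\mu(xB)$. Altogether,
\[
\tau_t\mu(xB)\le C\big(e^{-|x|^2}+e^{-\beta t}\big)\mu(xB).
\]
Thus $\rr(t)\le Ce^{-\beta t}$ for large $t$, and $\alpha\ge\beta$.
\end{proof}

\appendix

\section{Positivity of the transition densities}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Fix $t>0$. Let $\widetilde J_s=(J_s,s)$ be a L\'evy process on $\widetilde G$ with generator $A+\DD+\partial_s$, and let $b$ be an independent standard Brownian motion in $\R^n$. Since $G$ is normal in $\widetilde G$, we can define a continuous $\mathfrak g$-valued process $M$ and a $G$-valued process $W$ by
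\[
M_s=\sqrt2\sum_{i=1}^n\int_0^s\Ad(\widetilde J_{u-})X_i\,db_u^i,\qquad dW=W\circ dM,\quad W_0=e.
\]
The process $(W_s,0)\widetilde J_s$ has stationary independent increments, and by It\^o's formula its generator is $\Delta_{\mathcal H}+A+\DD+\partial_s$. Thus $\mu_t$ is the law of $\tau_t(W_t)J_t$. It suffices to show that, given $J$, the law of $W_t$ is equivalent to the Haar measure. From now on $J$ is fixed. Note that the $V_1$-component of $\Ad(\widetilde J_s)X_i$ is $e^sX_i$.

The proof of the Rashevskii-Chow theorem \cite[Chapter~3]{ABB} provides indices $i_1,\dots,i_\ell$ such that
\[
F_0(u)=\exp(u_1X_{i_1})\cdots\exp(u_\ell X_{i_\ell}),\qquad u\in\R^\ell,
\]
is a submersion at some point $u^*$. Appending the same factors in reverse order, we may assume that $F_0(u^*)=e$. Define Cameron-Martin paths $h_1,\dots,h_\ell$ by letting $\sqrt2e^s\dot h_j(s)$ equal $\ell/t$ times the $i_j$-th basis vector on $((j-1)t/\ell,jt/\ell)$, and $0$ elsewhere. Let $F(u)$ be the value of $W_t$ when $b$ is replaced by $b+\sum_ju_jh_j$. This replacement adds to $M$ a Lipschitz path that is linear in $u$.

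Give weight $i$ to the components of $M$ in $V_i$. The $V_k$-component of $W_t$ is a linear combination of iterated Stratonovich integrals of components of $M$, of total weight $k$. By multilinearity, the $V_k$-component of $F(u)$ is a random polynomial in $u$ of degree at most $k$. Its part of degree exactly $k$ involves only the $V_1$-components of the added path, and so it equals the $V_k$-component of $F_0(u)$. Hence, almost surely,
\[
\delta_{1/\lambda}F(\lambda u)\longrightarrow F_0(u)\qquad\text{in }C^1_{\rm loc}\text{ as }\lambda\to\infty.
\]
For every $y\in G$ we have $\delta_{1/\lambda}y\to e$. By the inverse function theorem, for large $\lambda$ the equation $\delta_{1/\lambda}F(\lambda u)=\delta_{1/\lambda}y$ has a solution near $u^*$ at which this map is a submersion. So every point of $G$ is the image of a regular point of $F$. The critical set of $F$ is then a proper algebraic subset of $\R^\ell$, and has measure zero. It follows that the image under $F$ of the standard Gaussian measure is absolutely continuous, with a density that is positive almost everywhere.

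Let $\xi$ be a standard Gaussian vector in $\R^\ell$, independent of $b$. Averaging over $b$, we conclude that the law of $F(\xi)$ is equivalent to the Haar measure. On the other hand, by the Cameron-Martin theorem, for each fixed $u$ the law of $F(u)$ is equivalent to that of $F(0)=W_t$. So the laws of $F(\xi)$ and $W_t$ are equivalent, which completes the proof.
\end{proof}

\end{document}
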